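\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Classical games for quantum no-signalling correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that quantum questions and answers can be eliminated from two-player non-local games. For given input and output dimensions, we construct a classical game and a linear map that sends its perfect strategies onto the set of quantum no-signalling correlations, simultaneously in the finite dimensional, spatial, approximately quantum and commuting operator models. The same holds for bicorrelations, and every quantum game with algebraic rules is equivalent to a classical game in all four models. We then determine the perfect strategies of an isomorphism game for arbitrary, not necessarily tracial, quantum graphs. The game detects algebraic quantum isomorphism whenever its output graph is tracial. Beyond the tracial setting it can be irreversible and can require algebras of type III. Finally, we show that algebraic quantum isomorphism of any two quantum graphs with algebraic coefficients is detected by a classical game.
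\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Non-local games turn questions about entanglement into questions about operator algebras. The correlation sets $\cl C_{\rm q}$, $\cl C_{\rm qs}$, $\cl C_{\rm qa}$ and $\cl C_{\rm qc}$ correspond to the finite dimensional, spatial, approximately quantum and commuting operator models of a bipartite system. Their description by states on tensor products \cite{fritz, jnpp}, and by traces in the synchronous case \cite{psstw}, links them to Connes' embedding problem and, through the graph isomorphism game \cite{amrssv}, to quantum groups \cite{bcehpsw}.

When the referee exchanges quantum systems with the players, a strategy becomes a quantum no-signalling (QNS) correlation \cite{dw}. The resulting sets $\cl Q_{\rm t}$ were studied in \cite{tt, bhtt}. Brannan, Harris, Todorov and Turowska \cite{bic} added the sets $\cl Q_{\rm t}^{\rm bi}$ of bicorrelations and $\cl Q_{\rm t}^{\rm bic}$ of concurrent bicorrelations, in order to give an operational meaning to quantum isomorphisms of quantum graphs. This theory runs parallel to the classical one, with separate universal algebras and separate characterisation theorems. Two questions underlie it. Do quantum games express anything that classical games cannot? And is the algebraic notion of quantum isomorphism \cite{mrv, bcehpsw} always the existence of a perfect strategy for a game?

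Our main result answers the first question. Write $\cl W_{\rm t}(\cl G)$ for the set of perfect strategies of type ${\rm t}$ of a game $\cl G$. In Theorem \ref{th_main}, we associate with every quantum game $\cl G$ whose rules have algebraic coefficients a classical game $\hat{\cl G}$ and a linear map $\Lambda$ such that
\begin{equation}\label{eq_intro}
\Lambda\big(\cl W_{\rm t}(\hat{\cl G})\big) = \cl W_{\rm t}(\cl G)
\quad \mbox{for all } {\rm t}\in\{{\rm q},{\rm qs},{\rm qa},{\rm qc}\}.
\end{equation}
The game $\hat{\cl G}$ has two players and one round, and neither $\hat{\cl G}$ nor $\Lambda$ depends on ${\rm t}$. The two games need the same entanglement, up to complex conjugation and one finite dimensional maximally entangled state. In particular, each of $\cl Q_{\rm t}$, $\cl Q_{\rm t}^{\rm bi}$ and $\cl Q_{\rm t}^{\rm bic}$ is a linear image of a face of some $\cl C_{\rm t}$. This last statement gives a classical description of the values of all quantum games, with no restriction on their coefficients.

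There are earlier ways of removing quantum messages. Quantum answers can be teleported to the referee if quantum questions are allowed \cite{buscemi}. The equality ${\rm QMIP} = {\rm MIP}^*$ \cite{ruv} rests on an approximate simulation with additional provers and rounds. The embezzlement game of \cite{ltw} has classical counterparts with weighted scores \cite{coladangelo, ps}. To our knowledge, an exact two-player reduction for general quantum games was not known.

The difficulty is that a classical referee normally controls a measurement by asking the other player to reproduce it. This forces the measurement into the centraliser of the shared state, so it can only describe tracial strategies. We use such consistency checks only to certify an auxiliary matrix algebra (Section \ref{s_test}). Each player's entire strategy for $\cl G$ is then placed in a single further measurement, of which the referee controls only the supports. The key observation, Lemma \ref{l_support}, is that support conditions on one measurement can enforce any finite system of affine equations. That perfect play can need non-maximally entangled states was shown by Lalonde \cite{lalonde}. Section \ref{s_test} uses the Mermin--Peres square \cite{mermin}, an encoding of conjugation in the spirit of Slofstra \cite{slofstra}, and an encoding of linear relations by orthogonality that also appears in the work of Chen and Zhao \cite{cz}.

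Sections \ref{s_iso} and \ref{s_alg} concern the second question. For tracial quantum graphs on a full matrix algebra, \cite{bic} characterises isomorphism through concurrent bicorrelations and gives a partial comparison with the algebraic notion. Goldberg \cite{goldberg} and Spitzer \cite{spitzer} study games on tracial quantum graphs with finite dimensional strategies. The latter paper settles the homomorphism game and leaves the analogous problem open for its isomorphism game. We consider a different game $\Iso(G_1,G_2)$, defined for arbitrary quantum graphs of equal quantum dimension, in which the players must preserve equality, adjacency and non-adjacency. Theorem \ref{th_iso} identifies its perfect strategies with the quantum isomorphisms that are covariant for the modular groups. The consequences are as follows.

\begin{center}
{\footnotesize
\begin{tabular}{|l|l|l|}
\hline
{\bf Input $G_1$} & {\bf Output $G_2$} & {\bf A perfect qc-strategy exists:}\\
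\hline
tracial & tracial & iff the graphs are quantum isomorphic\\
\hline
non-tracial & tracial & iff they are quantum isomorphic; type III is needed\\
\hline
tracial & non-tracial & never\\
\hline
non-tracial & non-tracial & iff there is a covariant quantum isomorphism\\
\hline
\end{tabular}
}
\end{center}

The third row shows that this game cannot detect every quantum isomorphism. In Theorem \ref{th_general} we construct a classical game that does, for any two quantum graphs with algebraic coefficients.

Type III factors have already been certified through exact embezzlement by Harris \cite{harris} and by Paddock and Schmidt \cite{ps}. Douglas and Mghirbi \cite{dm} have studied perfect play beyond the tracial setting, showing in particular that perfect spatial play is $\Sigma_2^0$-complete. We claim no priority for separations between the models, or for the mere occurrence of type III in perfect play. Our results are exact rather than quantitative, and we make no attempt to keep the games small.

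\section{Preliminaries}\label{s_prel}

Inner products are linear in the first variable. For a finite set $I$, we denote by $(e_i)$ the standard basis of $\bb C^I$ and by $(\epsilon_{i,j})$ the matrix units of $M_I$, and we set $M_{XY} = M_X\otimes M_Y$. We write $T^{\rm t}$ for the transpose and $\bar T$ for the entrywise conjugate of a matrix. If $T\in M_I\otimes\cl A$, then $\Tr(T) = \sum_i T_{i,i}\in \cl A$. A \emph{symmetry} is a self-adjoint element of square one. The field of real algebraic numbers is denoted by $\bb K$.

\subsection{Resources}

A \emph{resource} is a triple $R = (\cl M,\cl N,\xi)$, where $\cl M$ and $\cl N$ are commuting von Neumann algebras on a Hilbert space $H$ and $\xi\in H$ is a unit vector. Resources have obvious tensor products, and $\bar R$ denotes the conjugate resource on $\bar H$. We set
$$R_d = (M_d\otimes 1, 1\otimes M_d,\Omega_d), \qquad \Omega_d = d^{-1/2}\textstyle\sum_i e_i\otimes e_i.$$
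Every resource has type ${\rm qc}$. It has type ${\rm qa}$ if there are unital C*-algebras $\cl A$, $\cl B$ and a unital representation $\pi$ of $\cl A\otimes_{\min}\cl B$ with $\cl M = \pi(\cl A\otimes 1)''$ and $\cl N = \pi(1\otimes\cl B)''$. It has type ${\rm qs}$ if $\cl M = \cl B(H_A)\otimes 1$ and $\cl N = 1\otimes \cl B(H_B)$ on $H = H_A\otimes H_B$, and type ${\rm q}$ if in addition $\dim H<\infty$. Each type contains the resources $R_d$ and is closed under tensor products and conjugation. From now on, ${\rm t}$ denotes one of these four types.

\subsection{Affine games}

Let $\cl E\subseteq M_I$ be an affine subspace, given by equations $\Tr(H_jT) = c_j$. For a unital C*-algebra $\cl A$, set
$$\cl E(\cl A) = \{E\in (M_I\otimes\cl A)^+ : \Tr(H_jE) = c_j1 \mbox{ for all } j\}.$$
Slicing with states shows that this does not depend on the choice of equations. If the trace is constant on $\cl E$, then the elements of $\cl E(\cl A)$ are bounded in norm by a constant that depends only on $\cl E$.

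\begin{definition}\label{d_affine}
An \emph{affine game} is a triple $\cl G = (\cl E,\cl F,\cl Z)$, where $\cl E\subseteq M_I$ and $\cl F\subseteq M_J$ are affine subspaces, on each of which the trace is constant, and $\cl Z\subseteq\bb C^I\otimes\bb C^J$ is a linear subspace. It is \emph{algebraic} if all three are defined by equations with algebraic coefficients.

A \emph{strategy} over $R = (\cl M,\cl N,\xi)$ is a pair $(E,F)\in\cl E(\cl M)\times\cl F(\cl N)$. Its \emph{correlation} is the positive matrix
$$C = \sum_{i,i',j,j'}\langle E_{i,i'}F_{j,j'}\xi,\xi\rangle\,\epsilon_{i,i'}\otimes\epsilon_{j,j'}.$$
The strategy is \emph{perfect} if $\langle C\zeta,\zeta\rangle = 0$ for all $\zeta\in\cl Z$.
\end{definition}

We write $\cl W(\cl G,R)$ for the set of correlations of perfect strategies over $R$, and say that $R$ \emph{wins} $\cl G$ if this set is non-empty. The union of these sets over the resources of type ${\rm t}$ is $\cl W_{\rm t}(\cl G)$. If $\bar{\cl G} = (\bar{\cl E},\bar{\cl F},\bar{\cl Z})$, then $C\in\cl W(\cl G,R)$ if and only if $\bar C\in\cl W(\bar{\cl G},\bar R)$.

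Three families of examples will concern us.

\smallskip

(a) \emph{Classical games.} Here $I$ is the set of Alice's question-answer pairs, and $\cl E(\cl M)$ consists of the diagonal matrices that list one POVM for each question; similarly for Bob. The matrix $C$ is diagonal with entries $p(a,b|x,y)$. The space $\cl Z$ is spanned by the basis vectors of the losing quadruples.

\smallskip

(b) \emph{Quantum games.} Here $\cl E = \{T\in M_{XA} : \Tr_AT = I_X\}$, so that $\cl E(\cl M)$ consists of the stochastic operator matrices of \cite{tt}. These are the Choi matrices of the unital completely positive maps
$$\Phi : M_A\to M_X\otimes\cl M, \qquad \Phi(\epsilon_{a,a'}) = (E_{x,x',a,a'})_{x,x'}.$$
Bob similarly chooses $\Psi : M_B\to M_Y\otimes\cl N$, and $C$ is the Choi matrix of a QNS correlation $\Gamma : M_{XY}\to M_{AB}$. Define a unital completely positive map by $(\Phi\cdot\Psi)(S\otimes T) = \Phi(S)_{1,3}\Psi(T)_{2,3}$. A \emph{rule} is a pair of projections $P\in M_{XY}$, $Q\in M_{AB}$, and it requires that
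\begin{equation}\label{eq_rule}
(\Phi\cdot\Psi)(1-Q)(\alpha\otimes\xi) = 0, \qquad \alpha\in\ran P.
\end{equation}
In the duality convention of \cite{tt, bic}, this says that $\Gamma$ sends states supported by $\bar P$ to states supported by $\bar Q$. It is equivalent to $\langle C\zeta,\zeta\rangle = 0$ for all $\zeta = \alpha\otimes\bar\beta$ with $\alpha\in\ran P$ and $\beta\in\ker Q$. Any family of rules thus defines an affine game.

\smallskip

(c) \emph{Bicorrelations.} Let $A = X$ and $B = Y$, and add the equation $\Tr_XT = I_A$ and its analogue for Bob. This gives the bistochastic operator matrices of \cite{bic}. Concurrency is the rule in which $P = Q$ is the projection onto the maximally entangled vector. Rules for the dual channel $\Gamma^*$ are obtained by exchanging input and output legs. The isomorphism game of \cite[Definition 7.2]{bic} is therefore affine.

\begin{lemma}\label{l_types}
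In (a), (b) and (c), the correlations of strategies over resources of type ${\rm t}$ form the sets $\cl C_{\rm t}$, $\cl Q_{\rm t}$ and $\cl Q_{\rm t}^{\rm bi}$, respectively.
\end{lemma}

\begin{proof}
For ${\rm t}\neq{\rm qa}$ this is the definition. The closed sets $\cl C_{\rm qa}$, $\cl Q_{\rm qa}$ and $\cl Q_{\rm qa}^{\rm bi}$ consist of the correlations obtained from elements of $\cl E(\cl A)$ and $\cl F(\cl B)$ and a state on $\cl A\otimes_{\min}\cl B$, where $\cl A$ and $\cl B$ are unital C*-algebras; see \cite{fritz, jnpp}, \cite[Theorem 6.5]{tt} and \cite[Theorem 5.6]{bic}. The GNS construction gives one inclusion. Since $C$ is separately weak* continuous in $E$ and $F$, the other follows once we show that the image of $\cl E(\cl A)$ is weak* dense in $\cl E(\cl M)$.

In each case $\cl E$ is self-adjoint and contains a matrix $T_0\geq sI$ with $s>0$. Write $\cl M = z\cl A^{**}$ for a central projection $z$. Given $E\in\cl E(\cl M)$, choose a bounded net $(P_\alpha)$ in $(M_I\otimes\cl A)^+$ that converges weak* to $\tilde E = E + T_0\otimes(1-z)$. Let $\Pi$ be the orthogonal affine projection of $M_I$ onto $\cl E$, extended to $M_I\otimes\cl A$. Then $\Pi(P_\alpha)-P_\alpha\to 0$ weakly. Passing to convex combinations, we may assume that $\delta_\alpha := \|\Pi(P_\alpha)-P_\alpha\|\to 0$. The elements $(s\Pi(P_\alpha)+\delta_\alpha T_0\otimes 1)/(s+\delta_\alpha)$ lie in $\cl E(\cl A)$ and converge weak* to $\tilde E$.
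\end{proof}

A resource is \emph{faithful} if $\xi$ is separating for $\cl M$ and for $\cl N$. It is \emph{standard} if, in addition, $\cl N = \cl M'$. Given any resource, let $e\in\cl M$ and $f\in\cl N$ be the supports of the vector state. We call $e\cl Me$ and $f\cl Nf$ the \emph{reduced algebras}.

\begin{lemma}\label{l_faithful}
The resource $R_0 = (e\cl Mef, f\cl Nfe,\xi)$ on $efH$ is faithful, and $\cl W(\cl G,R) = \cl W(\cl G,R_0)$ for every affine game $\cl G$. If $R$ wins $\cl G$, then so does a standard resource whose first algebra is isomorphic to $e\cl Me$.
\end{lemma}

\begin{proof}
The vector $\xi = e\xi = f\xi$ is separating for $e\cl Me$ and $f\cl Nf$, so the compressions of these algebras to $efH$ are isomorphisms. Compressing a strategy does not change its correlation. Conversely, an element $E\in\cl E(e\cl Me)$ extends to $E + T\otimes(1-e)\in\cl E(\cl M)$, where $T$ is a slice of $E$ by a state; similarly for Bob. For the last assertion, replace $\cl N$ by $\cl M'$ before forming $R_0$.
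\end{proof}

\begin{remark}\label{r_bi}
The equations in (c) restrict the operators, and not just the channel. Let $X = Y = \bb Z_2^2$, and let $p(a,b|x,y) = 1/8$ if $a_2+b_2+x_2+y_2 = a_1b_1$, and $0$ otherwise. This correlation is local: share uniform bits $a_1,b_1,r$ and output $a_2 = x_2+r$ and $b_2 = y_2+r+a_1b_1$. With inputs and outputs exchanged it is no-signalling, but it wins the CHSH game with certainty and so is not quantum commuting. Hence the associated channel lies in $\cl Q_{\rm loc}\cap\cl Q_{\rm ns}^{\rm bi}$ but not in $\cl Q_{\rm qc}^{\rm bi}$. This answers the question in \cite[Remark 5.7]{bic} in the negative. It also shows that \cite[Remark 5.3]{bic}, which we do not use, needs correction.
\end{remark}

\section{Classical tests for matrix algebras}\label{s_test}

In this section we construct a classical game that certifies a prescribed finite family of real algebraic projections.

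Let $\cl D$ be a unital $*$-algebra over $\bb Q$, and let $V$ be a set of projections in $\cl D$ that contains $0$ and is closed under $p\mapsto 1-p$. A \emph{context} is a triple $(p_1,p_2,p_3)$ of pairwise orthogonal elements of $V$ with sum $1$. A \emph{measure} on $V$ is a map $p\mapsto\hat p$ into the projections of a unital C*-algebra, such that $\hat 0 = 0$ and $\hat p_1+\hat p_2+\hat p_3 = 1$ for every context. For a symmetry $s = 1-2p$, we set $\hat s = 1-2\hat p$.

A measure is additive on orthogonal projections, so it is a homomorphism on every finite Boolean algebra of commuting projections contained in $V$. Provided $V$ contains the relevant Boolean algebra, it therefore maps commuting projections or symmetries to commuting ones, and preserves their products.

\begin{lemma}\label{l_relations}
Let $\cl B$ be a unital $*$-algebra over $\bb Q$, let $s_1,\dots,s_n\in\cl B$ be symmetries, and let $\cl R$ be a finite set of non-commutative rational polynomials that vanish at $(s_1,\dots,s_n)$. There exist $k\in\bb N$ and a finite set $V$ of projections in $\cl D = M_2(\bb Q)^{\otimes(k+1)}\otimes\cl B$, containing all $(1\pm s_j)/2$, such that every measure on $V$ satisfies $r(\hat s_1,\dots,\hat s_n) = 0$ for all $r\in\cl R$.
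\end{lemma}

\begin{proof}
Multiplying by an even integer and adding copies of $1+(-1)$, we may assume that each $r\in\cl R$ is a sum of exactly $2^k$ signed words, with $k\geq 1$ independent of $r$. The argument below uses finitely many families of commuting projections, none of which depends on the measure. We let $V$ be the union of the Boolean algebras they generate. Denote by $X_i$ and $Z_i$, $0\leq i\leq k$, the real Pauli matrices in the $i$-th copy of $M_2(\bb Q)$.

\emph{Step 1.} Let $i\neq j$. In the identity
$$(X_iZ_j)(Z_iX_j) = -(X_iX_j)(Z_iZ_j),$$
the two symmetries inside each bracket commute, as do the two brackets on each side. Thus $\hat X_i\hat Z_j\hat Z_i\hat X_j = -\hat X_i\hat X_j\hat Z_i\hat Z_j$. Operators with different indices commute, so $\hat Z_j\hat X_j = -\hat X_j\hat Z_j$. Consequently $X_i\mapsto\hat X_i$, $Z_i\mapsto\hat Z_i$, $1\leq i\leq k$, defines a unital homomorphism $\theta_0$ on $M_{2^k}(\bb Q)$. Its range commutes with every $\hat s_j$.

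\emph{Step 2.} Let $s$ and $t$ be symmetries that commute with $X_0$ and $Z_0$, and let $t' = sts$. We claim that $\hat t' = \hat s\hat t\hat s$. Set $e = (1+Z_0)/2$ and $w = et+(1-e)t'$. By additivity,
$$\hat w = \hat e\hat t+(1-\hat e)\hat t'.$$
The symmetry $w$ commutes with $X_0s$, so $\hat w$ commutes with $\hat X_0\hat s$. By Step 1, $\hat X_0\hat e\hat X_0 = 1-\hat e$. Conjugating $\hat w$ by $\hat X_0\hat s$ and multiplying by $1-\hat e$, we obtain $(1-\hat e)(\hat t'-\hat s\hat t\hat s) = 0$. Conjugation by $\hat X_0$ gives the same equation with $\hat e$ in place of $1-\hat e$, and the claim follows.

\emph{Step 3.} The diagonal matrix units $\epsilon_{a,a}$ of $M_{2^k}(\bb Q)$ are products of the commuting projections $(1\pm Z_i)/2$. The projection $f$ with all entries $2^{-k}$ is the product of the $(1+X_i)/2$. Hence the measure agrees with $\theta_0$ on these projections. For $s\in\{-1,s_1,\dots,s_n\}$, it sends the symmetry $1-\epsilon_{a,a}+\epsilon_{a,a}s$ to $1-\theta_0(\epsilon_{a,a})+\theta_0(\epsilon_{a,a})\hat s$.

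Let $r = \sum_a w_a\in\cl R$, and set
$$D = \sum_a\epsilon_{a,a}w_a(s_1,\dots,s_n), \qquad D' = \sum_a\theta_0(\epsilon_{a,a})w_a(\hat s_1,\dots,\hat s_n).$$
The unitary $D$ is a product of the symmetries just considered. Repeated use of Step 2 shows that the measure sends $DfD^*$ to $D'\theta_0(f)D'^*$. Since $fDf = 2^{-k}f\,r(s_1,\dots,s_n) = 0$, the projections $f$ and $DfD^*$ are orthogonal. So are their images, and therefore
$$0 = \theta_0(f)D'\theta_0(f) = 2^{-k}\theta_0(f)\,r(\hat s_1,\dots,\hat s_n).$$
The last factor commutes with the range of $\theta_0$, and $f$ generates $M_{2^k}(\bb Q)$ as an ideal. Hence this factor is zero.
\end{proof}

\begin{proposition}\label{p_test}
Let $N\geq 2$ and let $\cl P$ be a finite set of projections in $M_N(\bb K)$. There exist $d'\in\bb N$ and a classical game $\cl H$, in which every $p\in\cl P$ is a question for both players, with the following properties. Denote by $E_p$ and $F_p$ the players' effects for the answer $1$ to the question $p$.
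\begin{itemize}
\item[(i)] The game $\cl H$ has a perfect strategy over $R_{d'}\otimes R_N$ in which $E_p$ and $F_p$ act as $p$ on the respective copies of $\bb C^N$.
\item[(ii)] For every perfect strategy over a faithful resource $(\cl M,\cl N,\xi)$, there are unital $*$-homomorphisms $\theta : M_N\to\cl M$ and $\theta' : M_N\to\cl N$ such that $E_p = \theta(p)$ and $F_p = \theta'(p)$ for $p\in\cl P$, and
\begin{equation}\label{eq_mirror}
\theta(T)\xi = \theta'(T^{\rm t})\xi, \qquad T\in M_N.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $K_0 = \bb Q(\gamma)\subseteq\bb K$ contain all entries of the elements of $\cl P$. Choose rationals $a<\gamma<b$ such that $[a,b]$ contains no other conjugate of $\gamma$, and set $K = K_0\big(\sqrt{(\gamma-a)(b-\gamma)}\big)$. Every field embedding $K\to\bb R$ then fixes $\gamma$. Write $K = \bb Q(\alpha)$, and equip $\cl B = M_N(K)$ with transposition as its involution.

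The $\bb Q$-algebra $\cl B$ is generated by the projections onto the vectors $e_i$, $e_i+e_j$ and $e_1+\alpha e_2$. Indeed, the first two families give the matrix units, and the entries of the last projection generate $K$. Add to these the elements of $\cl P$, and let $s_1,\dots,s_n$ be the corresponding symmetries. As $\cl B$ is finite dimensional over $\bb Q$, it has a finite presentation $\cl R$ on these generators. Let $k$ and $V$ be given by Lemma \ref{l_relations}.

The questions of $\cl H$ are the contexts in $V$, and the answers are $1,2,3$. On questions $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$, the answers $i$ and $j$ lose precisely when $p_iq_j = 0$. We identify $p\in\cl P$ with $(p,1-p,0)$. Contexts consist of real symmetric matrices, so measuring them on a maximally entangled state is a perfect strategy. This proves (i), with $d' = 2^{k+1}$.

Let $(E_{x,i})$, $(F_{y,j})$ be a perfect strategy over a faithful resource. A product of commuting positive operators is positive, so $E_{x,i}F_{y,j}\xi = 0$ for every losing quadruple. If $x = (p_1,p_2,p_3)$, $y = (q_1,q_2,q_3)$ and $p_i = q_j$, it follows that
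$$E_{x,i}\xi = E_{x,i}F_{y,j}\xi = F_{y,j}\xi.$$
Thus $E_{x,i}^2\xi = E_{x,i}\xi$. By faithfulness, $E_{x,i}$ is a projection that depends only on $p_i$, and it vanishes if $p_i = 0$. So Alice's effects form a measure on $V$, and likewise Bob's.

By Lemma \ref{l_relations}, we obtain unital $\bb Q$-algebra homomorphisms $\theta$ and $\theta'$ from $\cl B$ into $\cl M$ and $\cl N$. They preserve the involution, because the generators go to symmetries. Since $\theta(s_j)\xi = \theta'(s_j)\xi$ and the ranges commute, (\ref{eq_mirror}) holds for $T\in\cl B$. The operator $\theta(\alpha I)$ is self-adjoint and is annihilated by the minimal polynomial of $\alpha$. On each of its spectral subspaces, $\theta|_{KI}$ is therefore given by an embedding $K\to\bb R$. Hence $\theta(\gamma I) = \gamma 1$, and the same holds for $\theta'$. The restrictions of $\theta$ and $\theta'$ to $M_N(K_0)$ are thus $K_0$-linear, and their complex linear extensions satisfy (ii).
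\end{proof}

\section{Classical representations of quantum games}\label{s_main}

\subsection{Affine equations as support conditions}

Let $\cl K\subseteq(M_n)^m$ be an affine subspace, given by equations
\begin{equation}\label{eq_K}
\sum_{k=1}^m\Tr(H_{j,k}T_k) = c_j, \qquad j = 1,\dots,r,
\end{equation}
with $H_{j,k}\in M_n(\bb K)$ and $c_j\in\bb K$. For a unital C*-algebra $\cl M$, let $\cl K[\cl M]$ be the set of tuples $(T_1,\dots,T_m)$ in $(M_n\otimes\cl M)^+$ that satisfy (\ref{eq_K}) and $\sum_kT_k\leq 1$.

\begin{lemma}\label{l_support}
There exist $n'\in\bb N$, a finite family $(p_a)_{a\in A}$ of projections in $M_{n+n'}(\bb K)$, and disjoint subsets $A_1,\dots,A_m$ of $A$, such that the following are equivalent for every unital C*-algebra $\cl M$ and all $T_1,\dots,T_m\in M_n\otimes\cl M$:
\begin{itemize}
\item[(i)] $(T_1,\dots,T_m)\in\cl K[\cl M]$;
\item[(ii)] there is a POVM $(P_a)_{a\in A}$ in $M_{n+n'}\otimes\cl M$ such that $P_a(1-p_a) = 0$ for all $a$, and $T_k$ is the upper left $n\times n$ corner of $\sum_{a\in A_k}P_a$ for all $k$.
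\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be the group of signed permutation matrices in $M_n$. We have
\begin{equation}\label{eq_twirl}
\sum_{g\in G}g = 0, \qquad \frac{1}{|G|}\sum_{g\in G}gTg^* = \frac1n I_n\otimes\Tr(T), \quad T\in M_n\otimes\cl M.
\end{equation}
Set $H_{0,k} = I_n$ and $c_0 = -1$, and let
$$\bb C^{n+n'} = \bb C^n\oplus\bb C\oplus L_0\oplus\dots\oplus L_r, \qquad L_j = \bb C^n.$$
For a small rational $t>0$, to be fixed below, define injective maps $V_{k,g}$ on $\bb C^n$, $1\leq k\leq m$, and $V_{0,g}$ on $\bb C$ by
\begin{align*}
V_{k,g}v &= (v,\,0,\,tgH_{0,k}v,\dots,tgH_{r,k}v),\\
V_{0,g}1 &= (0,\,1,\,-tc_0ge_1,\dots,-tc_rge_1).
\end{align*}
The set $A$ consists of the pairs $(k,g)$, $0\leq k\leq m$, $g\in G$, and two further elements. The corresponding $p_a$ project onto the ranges of the $V_{k,g}$, onto $\bb C^n\oplus L_0$, and onto $L_1\oplus\dots\oplus L_r$. Let $A_k = \{k\}\times G$.

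(ii)$\Rightarrow$(i) The support conditions give $P_{k,g} = V_{k,g}T_{k,g}V_{k,g}^*$ for positive matrices $T_{k,g}$ over $\cl M$. We have $T_k = \sum_gT_{k,g}$ for $k\geq 1$, and we now inspect the blocks of the identity $\sum_aP_a = 1$. The first diagonal block gives $\sum_{k\geq 1}T_k\leq 1$, and the second gives $\sum_gT_{0,g} = 1$. For $j\geq 1$, the two further outcomes do not contribute to the $(L_j,L_0)$-block. Hence
$$\sum_{k\geq 1}\sum_{g}gH_{j,k}T_{k,g}g^* - c_j\sum_g g\epsilon_{1,1}g^*\otimes T_{0,g} = 0.$$
Applying $\Tr$ yields (\ref{eq_K}).

(i)$\Rightarrow$(ii) Set $T_0 = 1$, $P_{k,g} = |G|^{-1}V_{k,g}T_kV_{k,g}^*$ and $W = \sum_{k,g}P_{k,g}$. By (\ref{eq_twirl}), $W = (\sum_{k\geq1}T_k)\oplus 1\oplus W'$, where the $(L_j,L_{j'})$-block of $W'$ is
$$\frac{t^2}{n}I_n\otimes\Big(\sum_{k\geq 1}\Tr(H_{j,k}T_kH_{j',k}^*)+c_jc_{j'}1\Big).$$
By (\ref{eq_K}), this vanishes when $j\geq 1$ and $j' = 0$. Since $\|T_k\|\leq 1$, we can fix $t$, independently of $\cl M$ and of the tuple, so that $W'\leq 1$. Then $1-W$ is the sum of two positive operators, supported on $\bb C^n\oplus L_0$ and on $L_1\oplus\dots\oplus L_r$. They complete the POVM.
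\end{proof}

\subsection{The representation theorem}

Classical correlations do not distinguish a strategy from its complex conjugate. For this reason $\bar{\cl G}$ appears in the next statement. For a game with real coefficients, $\bar{\cl G} = \cl G$.

\begin{theorem}\label{th_main}
Let $\cl G$ be an algebraic affine game. There exist a classical game $\hat{\cl G}$, an integer $d$ and a linear map $\Lambda$ such that, for every resource $R$,
\begin{equation}\label{eq_sandwich}
\Lambda\big(\cl W(\hat{\cl G},R)\big)\subseteq
\tfrac12\cl W(\cl G,R)+\tfrac12\overline{\cl W(\bar{\cl G},R)}\subseteq
\Lambda\big(\cl W(\hat{\cl G},R_d\otimes R)\big).
\end{equation}
In particular, every resource that wins $\hat{\cl G}$ wins $\cl G$. Moreover,
$$\Lambda\big(\cl W_{\rm t}(\hat{\cl G})\big) = \cl W_{\rm t}(\cl G), \qquad {\rm t}\in\{{\rm q},{\rm qs},{\rm qa},{\rm qc}\}.$$
\end{theorem}

\begin{proof}
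Let $\cl G = (\cl E,\cl F,\cl Z)$. Adding zero rows and columns, we may assume that $I = J$. For matrices $T$ over $\cl M$ and $S$ over $\cl N$ of the same size, write
$$[T,S] = \sum_{i,j}\langle T_{i,j}S_{i,j}\xi,\xi\rangle.$$
If $U$ is a scalar unitary, then $[U^*TU,U^{\rm t}S\bar U] = [T,S]$.

\emph{Step 1: a normal form.} Choose vectors $\zeta_1,\dots,\zeta_m\in\bb C^I\otimes\bb C^I$ with algebraic entries, such that $\zeta_1,\dots,\zeta_{m_0}$ span $\cl Z$, the matrices $\zeta_k\zeta_k^*$ span $M_I\otimes M_I$, and $\zeta_m = \sum_ie_i\otimes e_i$. Write $\zeta_k = \sum_ie_i\otimes Z_ke_i$, so that $Z_m$ is the identity. A strategy $(E,F)$ with correlation $C$ satisfies
\begin{equation}\label{eq_pair}
[E,Z_k^*FZ_k] = \langle C\zeta_k,\zeta_k\rangle.
\end{equation}
Fix self-adjoint matrices $D_k$ such that $C = \sum_k\langle C\zeta_k,\zeta_k\rangle D_k$ for every $C\in M_I\otimes M_I$.

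Let $n = 2|I|$ and
$$U = \frac{1}{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}\otimes I_{\bb C^I}\in M_n.$$
For a rational $\kappa>0$ and matrices $E^\pm$, $F^\pm$, set
\begin{equation}\label{eq_TS}
\begin{aligned}
T_k &= \kappa\,U^*(E^+\oplus E^-)U,\\
S_k &= \kappa\,U^{\rm t}\big(Z_k^*F^+Z_k\oplus Z_k^{\rm t}F^-\bar Z_k\big)\bar U,
\end{aligned}
\qquad k = 1,\dots,m.
\end{equation}
Let $\cl K_A\subseteq(M_n)^m$ be the set of tuples $(T_k)$ obtained from $(E^+,E^-)\in\cl E\times\bar{\cl E}$. Let $\cl K_B$ be the set of tuples $(S_k)$ obtained from $(F^+,F^-)\in\cl F\times\bar{\cl F}$. These are affine subspaces defined by equations with algebraic coefficients. Both are invariant under complex conjugation, because $\bar U$ is obtained from $U$ by exchanging its two block rows. Taking real and imaginary parts of their equations, we see that both are defined over $\bb K$.

Choose $\kappa$ so small that $\sum_kT_k\leq 1$ and $\sum_kS_k\leq 1$ whenever $(E^+,F^+)$ and $(E^-,F^-)$ are strategies for $\cl G$ and $\bar{\cl G}$, over any resource. The matrices $E^\pm$ and $F^\pm$ can be recovered from $T_m$ and $S_m$, and are positive exactly when these are. Thus (\ref{eq_TS}) is a bijection between such pairs of strategies over $(\cl M,\cl N,\xi)$ and $\cl K_A[\cl M]\times\cl K_B[\cl N]$. If $C^\pm$ are the two correlations, then (\ref{eq_pair}) gives
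\begin{equation}\label{eq_read}
\kappa^{-2}[T_k,S_k] = \langle C^+\zeta_k,\zeta_k\rangle+\langle C^-\bar\zeta_k,\bar\zeta_k\rangle
= \big\langle(C^++\overline{C^-})\zeta_k,\zeta_k\big\rangle.
\end{equation}
Both terms in the middle are non-negative. Hence both strategies are perfect if and only if $[T_k,S_k] = 0$ for all $k\leq m_0$.

\emph{Step 2: the game.} Apply Lemma \ref{l_support} to $\cl K_A$ and to $\cl K_B$. We obtain projections $(p_a)_{a\in A}$ on $\bb C^n\oplus\bb C^{n'}$ and $(q_b)_{b\in B}$ on $\bb C^n\oplus\bb C^{n''}$, with subsets $A_k$ and $B_k$. Regard all of them as projections on
$$\bb C^N = \bb C^n\oplus\bb C^{n'}\oplus\bb C^{n''}.$$
Add to $A$ one element whose projection has range $\bb C^{n''}$, and to $B$ one whose projection has range $\bb C^{n'}$. In any POVM with the prescribed supports, the effect of the new element equals its projection. So Lemma \ref{l_support} still applies.

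Let $\cl H$ be the game of Proposition \ref{p_test} for $\cl P = \{1-p_a\}_{a}\cup\{1-q_b\}_{b}$. The game $\hat{\cl G}$ is obtained from $\cl H$ by adding a question $\star$, with answer set $A$ for Alice and $B$ for Bob. The following are the only new losing events:
\begin{itemize}
\item[(L1)] Alice answers $a$ to $\star$, and Bob answers $1$ to $1-p_a$;
\item[(L2)] Bob answers $b$ to $\star$, and Alice answers $1$ to $1-q_b$;
\item[(L3)] both are asked $\star$, and $(a,b)\in A_k\times B_k$ for some $k\leq m_0$.
\end{itemize}
For a correlation $p$ of this game, set
$$\mu_k(p) = \sum_{a\in A_k}\sum_{b\in B_k}p(a,b|\star,\star), \qquad
\Lambda(p) = \frac{N}{2\kappa^2}\sum_{k=1}^m\mu_k(p)D_k.$$

\emph{Step 3: one computation.} Consider a strategy over $R_N\otimes(\cl M_0,\cl N_0,\xi_0)$ whose POVMs $(P_a)$ and $(Q_b)$ for $\star$ satisfy
\begin{equation}\label{eq_supp}
P_a(1-p_a) = 0, \qquad Q_b(1-q_b) = 0.
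\end{equation}
Let $(T_k)$ and $(S_k)$ be the tuples given by Lemma \ref{l_support}. The probability of the answers $(a,b)$ is $N^{-1}[P_a,Q_b]$. For $a\in A_k$ and $b\in B_k$, the matrix $P_a$ lives on $\bb C^n\oplus\bb C^{n'}$ and $Q_b$ on $\bb C^n\oplus\bb C^{n''}$, so only their $n\times n$ corners contribute. Therefore $\mu_k(p) = N^{-1}[T_k,S_k]$. By Step 1,
\begin{equation}\label{eq_Lambda}
\Lambda(p) = \tfrac12\big(C^++\overline{C^-}\big),
\end{equation}
and (L3) has probability zero if and only if the two underlying strategies are perfect.

\emph{Step 4: the second inclusion.} Take perfect strategies for $\cl G$ and $\bar{\cl G}$ over $R$. Step 1 and Lemma \ref{l_support} produce POVMs that satisfy (\ref{eq_supp}). Over $R_{d'}\otimes R_N\otimes R$, use them for $\star$, and play $\cl H$ as in Proposition \ref{p_test} (i). The projections in $\cl P$ are symmetric matrices, so $(1\otimes p)\Omega_N = (p\otimes 1)\Omega_N$ for $p\in\cl P$. Hence (\ref{eq_supp}) excludes (L1) and (L2). Step 3 excludes (L3) and gives (\ref{eq_Lambda}). We may take $d = d'N$.

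\emph{Step 5: the first inclusion.} By Lemma \ref{l_faithful}, we may assume that $R = (\cl M,\cl N,\xi)$ is faithful. Take a perfect strategy for $\hat{\cl G}$ over $R$, and let $\theta$ and $\theta'$ be given by Proposition \ref{p_test} (ii). They induce a factorisation $H = \bb C^N\otimes\bb C^N\otimes H_0$, in which $\cl M = M_N\otimes\cl M_0$ and $\cl N = M_N\otimes\cl N_0$. The common kernel of the operators $T\otimes 1-1\otimes T^{\rm t}$ is $\bb C\Omega_N$, so (\ref{eq_mirror}) gives $\xi = \Omega_N\otimes\xi_0$. Since (L1) has probability zero,
$$P_a\theta(1-p_a)\xi = P_a\theta'(1-p_a)\xi = 0.$$
By faithfulness, $P_a\theta(1-p_a) = 0$. The same argument applies to Bob, so (\ref{eq_supp}) holds. Step 3 now yields perfect strategies for $\cl G$ and $\bar{\cl G}$ that satisfy (\ref{eq_Lambda}). Their entries lie in $\cl M_0\subseteq\cl M$ and $\cl N_0\subseteq\cl N$, so they are strategies over $R$. This proves (\ref{eq_sandwich}).

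\emph{Step 6: the types.} Let $R$ have type ${\rm t}$. If $C\in\cl W(\cl G,R)$, then $C\in\cl W(\cl G,R\otimes\bar R)$ and $\bar C\in\cl W(\bar{\cl G},R\otimes\bar R)$. By the second inclusion, $C\in\Lambda(\cl W_{\rm t}(\hat{\cl G}))$. Conversely, if $p\in\cl W(\hat{\cl G},R)$, then $\Lambda(p)$ is the average of an element of $\cl W(\cl G,R)$ and an element of $\cl W(\cl G,\bar R)$. Using $R_2$ as a shared random bit, we obtain $\Lambda(p)\in\cl W(\cl G,R_2\otimes R\otimes\bar R)\subseteq\cl W_{\rm t}(\cl G)$.
\end{proof}

Lemma \ref{l_types} and the examples of Section \ref{s_prel} give the following consequences. In (i), we use the games with no rules, or with concurrency as the only rule.

\begin{corollary}\label{c_main}
In each of the following statements, the classical game and the linear map are independent of ${\rm t}\in\{{\rm q},{\rm qs},{\rm qa},{\rm qc}\}$.
\begin{itemize}
\item[(i)] For all finite sets $X,Y,A,B$, the set $\cl Q_{\rm t}$ is a linear image of the face of $\cl C_{\rm t}$ formed by the perfect strategies of a classical game. The same holds for $\cl Q_{\rm t}^{\rm bi}$ and $\cl Q_{\rm t}^{\rm bic}$.
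\item[(ii)] For every quantum game with finitely many algebraic rules, there is a classical game that has a perfect ${\rm t}$-strategy if and only if the quantum game does.
\item[(iii)] For quantum graphs $\cl U,\cl V\subseteq\bb C^X\otimes\bb C^X$ in the sense of \cite{bic}, spanned by algebraic vectors, there is a classical game that has a perfect ${\rm t}$-strategy if and only if $\cl U\cong_{\rm t}\cl V$.
\end{itemize}
\end{corollary}

\begin{remark}
The winning probability of a quantum game with arbitrary complex coefficients is a linear function $w$ of the channel. By (i), its value of type ${\rm t}$ is the supremum of the Bell functional $w\circ\Lambda$ over the perfect ${\rm t}$-strategies of a classical game that depends only on $|X|$, $|Y|$, $|A|$ and $|B|$.

Statement (i) fails for the local and the no-signalling models. Indeed, $\cl C_{\rm loc}$ and $\cl C_{\rm ns}$ are polytopes, whereas $\cl Q_{\rm loc}$ and $\cl Q_{\rm ns}$ equal the Bloch ball when $|A| = 2$ and $|X| = |Y| = |B| = 1$.
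\end{remark}

\section{The quantum graph isomorphism game}\label{s_iso}

\subsection{Quantum graphs and the rules of the game}

Let $X$ be a finite set partitioned into blocks $X^k$, and let $B = \oplus_kM_{X^k}\subseteq M_X$. Whenever $\epsilon_{x,y}$ is used as an element of $B$, the indices lie in a common block. Fix a matrix $\rho = {\rm diag}(\rho_x)$ with $\rho_x>0$ and $\sum_{x\in X^k}\rho_x = 1$ for all $k$, and set $\psi = \Tr(\rho^{-1}\,\cdot)$. The states $\psi/\psi(1)$ are, up to isomorphism, exactly the $\delta$-forms of \cite{bcehpsw}, with $\delta^2 = \psi(1)$. The functional $\psi$ is a trace if and only if $\rho$ is central in $B$.

The space $L^2(B)$, with inner product $\langle a,b\rangle = \psi(b^*a)$, has the orthonormal basis $f_{x,y} = \rho_y^{1/2}\epsilon_{x,y}$. The adjoint of the multiplication map $m$ is given by $m^*(\epsilon_{x,y}) = \sum_z\rho_z\epsilon_{x,z}\otimes\epsilon_{z,y}$.

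A \emph{quantum graph} is a triple $G = (B,\psi,A)$, where $A$ is a self-adjoint operator on $L^2(B)$ such that
$$A(b^*) = A(b)^*, \qquad m(A\otimes A)m^* = A, \qquad m(A\otimes\id)m^* = 0.$$
Up to normalisation, and the passage from $A$ to $A+\id$, this is the definition in \cite{bcehpsw}; see also \cite{daws}. We call $G$ \emph{tracial} if $\psi$ is a trace. We say that $G$ has \emph{algebraic coefficients} if $\rho$ and the matrix of $A$ have algebraic entries.

Let $G_1$ and $G_2$ be quantum graphs, and let $\cl M$ be a unital $*$-algebra. A linear map $\Phi : B_2\to B_1\otimes\cl M$ has a matrix $P = (p_{i,j})$ with respect to orthonormal bases, defined by $\Phi(f_j) = \sum_if_i\otimes p_{i,j}$. We call $\Phi$ a \emph{quantum isomorphism} if it is a unital $*$-homomorphism, $P$ is unitary and $PA_2 = A_1P$. Let $\cl O(G_1,G_2)$ be the universal $*$-algebra generated by the entries of such a matrix. The graphs are \emph{algebraically quantum isomorphic} if $\cl O(G_1,G_2)\neq 0$. This relation is symmetric \cite{bcehpsw}, and it forces $\psi_1(1) = \psi_2(1)$.

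Following the description of edges by Choi matrices in \cite{wasilewski}, for a linear map $T : B\to B$ we set
\begin{equation}\label{eq_pi}
\pi_T = \sum_{x,y}(\rho_x\rho_y)^{1/2}\,T(\epsilon_{x,y})\otimes\epsilon_{x,y}
= \sum_{i,j}T_{i,j}\,f_i\otimes\tilde f_j,
\end{equation}
where $\tilde f_{x,y} = \rho_x^{1/2}\epsilon_{x,y}$. The formula for $m^*$ shows that $\pi_S\pi_T = \pi_{m(S\otimes T)m^*}$, and $\pi_T$ is self-adjoint when $T$ preserves adjoints. Hence
$$\pi_= := \pi_{\id}, \qquad \pi_\sim := \pi_A, \qquad \pi_{\not\sim} := 1-\pi_=-\pi_\sim$$
are pairwise orthogonal projections in $B\otimes B$. The range of $\pi_=$ is spanned by the unit vectors $\omega_k = \sum_{x\in X^k}\rho_x^{1/2}e_x\otimes e_x$. For a classical graph, the three projections are the indicator functions of equality, adjacency and non-adjacency.

\begin{definition}\label{d_iso}
Let $G_1$ and $G_2$ be quantum graphs with $\psi_1(1) = \psi_2(1)$. The game $\Iso(G_1,G_2)$ is the quantum game in which each player has input space $\bb C^{X_1}$ and output space $\bb C^{X_2}$, with the three rules $(\pi_r^{G_1},\pi_r^{G_2})$, $r\in\{=,\sim,\not\sim\}$.
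\end{definition}

No bistochasticity is assumed, and no condition is placed on the dual channel. The rules lie in $B_1\otimes B_1$ and $B_2\otimes B_2$. Composing with the trace preserving conditional expectations onto $B_1$ and $B_2$, we may therefore regard a strategy as a pair of unital completely positive maps
$$\Phi : B_2\to B_1\otimes\cl M, \qquad \Psi : B_2\to B_1\otimes\cl N.$$

\subsection{Perfect strategies}

By Lemma \ref{l_faithful}, it suffices to consider standard resources. We write $\varphi$ for the vector state on $\cl M$, $\Delta$ and $J$ for its modular operator and conjugation, and $\sigma_t = \Ad\Delta^{it}$. The density matrices of the two graphs are denoted by $\rho_{G_1}$ and $\rho_{G_2}$. The letters $x,x'$ refer to $X_1$, and $a,a'$ to $X_2$.

\begin{theorem}\label{th_iso}
Let $G_1$ and $G_2$ be quantum graphs with $\psi_1(1) = \psi_2(1)$, and let $(\cl M,\cl M',\xi)$ be a standard resource. The following are equivalent for a unital completely positive map $\Phi : B_2\to B_1\otimes\cl M$:
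\begin{itemize}
\item[(i)] $\Phi$ is Alice's part of a perfect strategy for $\Iso(G_1,G_2)$;
\item[(ii)] $\Phi$ is a quantum isomorphism and
\begin{equation}\label{eq_cov}
(\Ad\rho_{G_1}^{it}\otimes\sigma_t)\circ\Phi = \Phi\circ\Ad\rho_{G_2}^{it}, \qquad t\in\bb R.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
For Alice's map $\Phi$ and Bob's map $\Psi$, write
$$\Phi(\epsilon_{a,a'}) = \sum_{x,x'}\epsilon_{x,x'}\otimes E_{x,x',a,a'}, \qquad
\Psi(\epsilon_{a,a'}) = \sum_{x,x'}\epsilon_{x,x'}\otimes F_{x,x',a,a'}.$$
When the four indices are fixed, we abbreviate the entries to $E$ and $F$, and set $\lambda = \rho_a\rho_{x'}/(\rho_{a'}\rho_x)$. Condition (\ref{eq_cov}) says that $\sigma_t(E) = \lambda^{it}E$ for all indices.

We first assume that
\begin{equation}\label{eq_EF}
F^*\xi = \lambda^{1/2}E\xi \quad\mbox{and}\quad F\xi = \lambda^{-1/2}E^*\xi
\end{equation}
for all indices, and determine when the strategy is perfect. The two equations in (\ref{eq_EF}) are interchanged by swapping primed and unprimed indices. The matrix $P$ of $\Phi$ has entries $p_{(x,x'),(a,a')} = (\rho_{a'}/\rho_{x'})^{1/2}E$, and so
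$$(\rho_a\rho_{a'})^{1/2}F\xi = (\rho_{a'}\rho_x)^{1/2}\,p_{(x,x'),(a,a')}^*\xi.$$
Substituting in (\ref{eq_pi}), for any linear $T : B_2\to B_2$ and $\alpha\in\bb C^{X_1}\otimes\bb C^{X_1}$ we obtain
\begin{equation}\label{eq_PTP}
(\Phi\cdot\Psi)(\pi_T)(\alpha\otimes\xi) = \sum_{i,j}(f_i\otimes\tilde f_j)\alpha\otimes(PTP^*)_{i,j}\xi.
\end{equation}
The three projections sum to $1$ on both sides. By positivity, the rules (\ref{eq_rule}) therefore hold if and only if
$$(\Phi\cdot\Psi)(\pi_r^{G_2})(\alpha\otimes\xi) = \pi_r^{G_1}\alpha\otimes\xi$$
for all $\alpha$ and for $r\in\{=,\sim\}$. The $f_i\otimes\tilde f_j$ are linearly independent and $\xi$ is separating. Thus, by (\ref{eq_pi}) and (\ref{eq_PTP}), the strategy is perfect if and only if
\begin{equation}\label{eq_co}
PP^* = 1 \quad\mbox{and}\quad PA_2P^* = A_1\otimes 1.
\end{equation}

(ii)$\Rightarrow$(i) Set $F = JEJ$. These are the entries of a unital $*$-homomorphism $\Psi : B_2\to B_1\otimes\cl M'$. By (\ref{eq_cov}), $F^*\xi = JE^*\xi = \Delta^{1/2}E\xi = \lambda^{1/2}E\xi$, so (\ref{eq_EF}) holds. Since $\Phi$ is a quantum isomorphism, so does (\ref{eq_co}).

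(i)$\Rightarrow$(ii) Let $b = \epsilon_{a,a'}$, $b' = (\rho_{a'}/\rho_a)^{1/2}\epsilon_{a',a}$ and $z = b\otimes 1-1\otimes b'$. Then $z\pi_=^{G_2} = 0$, so $z^*z$ is dominated by a multiple of $1-\pi_=^{G_2}$. Let $\eta_k = \omega_k\otimes\xi$, where the $\omega_k$ are the vectors associated with $G_1$. The first rule gives
\begin{align*}
0 = \langle(\Phi\cdot\Psi)(z^*z)\eta_k,\eta_k\rangle
&= \|\Phi(b)_{1,3}\eta_k-\Psi(b')_{2,3}\eta_k\|^2\\
&\quad+\big\langle(\Phi(b^*b)-\Phi(b)^*\Phi(b))_{1,3}\eta_k,\eta_k\big\rangle\\
&\quad+\big\langle(\Psi(b'^*b')-\Psi(b')^*\Psi(b'))_{2,3}\eta_k,\eta_k\big\rangle.
\end{align*}
By the Kadison--Schwarz inequality, all three terms vanish. On $B_1\otimes\cl M$, the vector states of the $\eta_k$ add up to the faithful functional $\Tr(\rho_{G_1}\cdot)\otimes\varphi$. Hence every matrix unit lies in the multiplicative domain of $\Phi$, and $\Phi$ is a $*$-homomorphism.

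Comparing the coefficients of $e_x\otimes e_{x'}$ in $\Phi(b)_{1,3}\eta_k = \Psi(b')_{2,3}\eta_k$ gives (\ref{eq_EF}). Let $S$ be the Tomita operator, so that $S^*y\xi = y^*\xi$ for $y\in\cl M'$. Then
$$\Delta E\xi = S^*E^*\xi = \lambda^{1/2}S^*F\xi = \lambda^{1/2}F^*\xi = \lambda E\xi,$$
which is (\ref{eq_cov}).

The first part of the proof now gives (\ref{eq_co}). The contraction $P$ sends $1_{B_2}\otimes\eta$ to $1_{B_1}\otimes\eta$, for every $\eta\in H$. These vectors have equal norms, because $\psi_1(1) = \psi_2(1)$. Hence $P^*(1_{B_1}\otimes\eta) = 1_{B_2}\otimes\eta$, that is, $(\psi_1\otimes\id)\circ\Phi = \psi_2(\cdot)1$. Therefore
$$(P^*P)_{i,j} = (\psi_1\otimes\id)\big(\Phi(f_i^*f_j)\big) = \delta_{i,j}1.$$
Thus $P$ is unitary, and (\ref{eq_co}) gives $PA_2 = A_1P$.
\end{proof}

For tracial graphs, (\ref{eq_cov}) says that the entries of $P$ lie in the centraliser of $\varphi$, so that perfect strategies come from traces on $\cl O(G_1,G_2)$. In general it imposes two restrictions. Let $\nabla_G$ be the operator on $L^2(B)$ given by $\nabla_Gf_{x,y} = (\rho_x/\rho_y)f_{x,y}$. Note that $G$ is tracial if and only if $\nabla_G = 1$.

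\begin{proposition}\label{p_obstruction}
Suppose that a resource $R$ wins $\Iso(G_1,G_2)$.
\begin{itemize}
\item[(i)] If $G_1$ is tracial, then so is $G_2$.
\item[(ii)] If $\nabla_{G_1}$ and $\nabla_{G_2}$ are not unitarily equivalent, then both reduced algebras of $R$ are of type III.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l_faithful}, we may assume that $R$ is standard when considering Alice's algebra. Let $\Phi$ be as in Theorem \ref{th_iso}.

(i) The modular group of $\psi_1\otimes\varphi$ is $\id\otimes\sigma_t$. By (\ref{eq_cov}), it leaves $\Phi(B_2)$ invariant and acts there as $\Ad\rho_{G_2}^{it}$. The restriction of $\psi_1\otimes\varphi$ to $\Phi(B_2)\cong B_2$ is $\psi_2$, whose modular group is $\Ad\rho_{G_2}^{-it}$. By the KMS condition the two groups coincide, so $\rho_{G_2}$ is central.

(ii) Suppose that $\cl M$ has a non-zero semifinite central summand. Cutting down to it, we may assume that $\varphi = \tau(h\,\cdot)$ for a faithful normal semifinite trace $\tau$, and that $\sigma_t = \Ad h^{it}$. Then (\ref{eq_cov}) reads
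$$P^*(\nabla_{G_1}^{it}\otimes h^{it})P = \nabla_{G_2}^{it}\otimes h^{it}.$$
Hence $\nabla_{G_1}\otimes h$ and $\nabla_{G_2}\otimes h$ have the same spectral distribution with respect to $\Tr\otimes\tau$. Since $\tau(h)<\infty$, we can integrate $s\mapsto s^{1+it}$, obtaining
$$\Tr(\nabla_{G_1}^{1+it})\,\varphi(h^{it}) = \Tr(\nabla_{G_2}^{1+it})\,\varphi(h^{it}).$$
The factor $\varphi(h^{it})$ is non-zero for small $t$. By analyticity, $\Tr(\nabla_{G_1}^{1+it}) = \Tr(\nabla_{G_2}^{1+it})$ for all $t$. So the two matrices have the same eigenvalues and multiplicities, a contradiction.

For Bob, enlarge Alice's algebra to $\cl N'$ and apply Lemma \ref{l_faithful}. His reduced algebra is then the commutant in a winning standard resource, and the commutant of a type III algebra is of type III.
\end{proof}

\section{Connection with algebraic quantum isomorphisms}\label{s_alg}

We use the following facts from \cite[Section 4]{bcehpsw}. The algebra $\cl O(G_2,G_2)$ is the Hopf $*$-algebra of a compact quantum group; we denote its generating matrix by $(u_{k,j})$ and its Haar state by $h$. Suppose that $\cl O = \cl O(G_1,G_2)$ is non-zero. Then $\cl O$ has a non-zero $*$-representation on a Hilbert space. Moreover,
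$$\delta(p_{i,j}) = \sum_kp_{i,k}\otimes u_{k,j}$$
defines a coaction on $\cl O$ whose only fixed elements are the scalars.

\subsection{Tracial output graphs}

\begin{theorem}\label{th_tracial}
Let $G_1$ and $G_2$ be quantum graphs with $\psi_1(1) = \psi_2(1)$, and suppose that $G_2$ is tracial. The following are equivalent:
\begin{itemize}
\item[(i)] $G_1$ and $G_2$ are algebraically quantum isomorphic;
\item[(ii)] $\Iso(G_1,G_2)$ has a perfect ${\rm qc}$-strategy.
\end{itemize}
If $G_1$ is also tracial, then $\Iso(G_1,G_2)$ has a perfect ${\rm q}$-strategy if and only if $\cl O(G_1,G_2)$ has a non-zero finite dimensional $*$-representation.
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) follows from Lemma \ref{l_faithful} and Theorem \ref{th_iso}. So does the last assertion, using the resource $R_d$ for a representation of dimension $d$.

(i)$\Rightarrow$(ii) Let $\Phi : B_2\to B_1\otimes\cl O$ be the universal quantum isomorphism. As $\psi_2$ is a trace, $L^2(B_2)$ has an orthonormal basis $(g_j)$ of self-adjoint elements. In this basis the $u_{k,j}$ are self-adjoint. Hence $\sum_ju_{l,j}u_{k,j} = \delta_{l,k}1$, the quantum group is of Kac type, and $h$ is a trace.

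Define $\omega$ by $\omega(y)1 = (\id\otimes h)(\delta(y))$, $y\in\cl O$. Applying a vector state to this equation shows that $\omega$ is a state. Set $\bb E = \id\otimes\omega : B_1\otimes\cl O\to B_1$ and
$$\Theta(z) = \sum_j\Phi(g_j)z\Phi(g_j), \qquad z\in B_1\otimes\cl O.$$
We record three properties of $\Theta$.

First, $(\id\otimes\delta)(\Phi(g_j)) = \sum_k\Phi(g_k)\otimes u_{k,j}$. Traciality of $h$ gives $\sum_jh(u_{k,j}vu_{l,j}) = \delta_{k,l}h(v)$ for all $v$, and therefore
$$\bb E(\Theta(z))\otimes 1 = \Theta(\bb E(z)\otimes 1).$$
Second, since $PP^* = 1$, for $c\in B_1$ we have
$$\Theta(c\otimes 1) = \sum_if_icf_i^*\otimes 1 = \sum_k\Tr(\rho_{G_1}c1_k)\,1_k\otimes 1,$$
where the $1_k$ are the minimal central projections of $B_1$. Third, traciality of $\psi_2$ gives $\sum_jg_jb\otimes g_j = \sum_jg_j\otimes bg_j$, so that
$$\Theta(\Phi(b)z) = \Theta(z\Phi(b)), \qquad b\in B_2.$$

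Together these imply that
$$\Tr\big(\rho_{G_1}\bb E(\Phi(b)z)\big) = \Tr\big(\rho_{G_1}\bb E(z\Phi(b))\big).$$
Take $b = \epsilon_{a,a'}$ and $z = \epsilon_{x',x}\otimes y$. With the notation $E$ and $\lambda$ from the proof of Theorem \ref{th_iso}, and since $\rho_a = \rho_{a'}$, we obtain
\begin{equation}\label{eq_KMS}
\omega(Ey) = \lambda\,\omega(yE), \qquad y\in\cl O.
\end{equation}

The generators of $\cl O$ are entries of a unitary matrix, so the GNS representation of $\omega$ is by bounded operators. Let $\xi$ be its cyclic vector and $\cl M$ the von Neumann algebra it generates. For a word $w$ in the entries $E$, let $\lambda_w$ be the product of the corresponding numbers $\lambda$. By (\ref{eq_KMS}), $\omega(wy) = \lambda_w\omega(yw)$. In particular, $w\xi\perp w'\xi$ if $\lambda_w\neq\lambda_{w'}$. Thus $U_tw\xi = \lambda_w^{it}w\xi$ defines a one-parameter unitary group with $U_tEU_t^* = \lambda^{it}E$, and $\omega$ satisfies the KMS condition for $\Ad U_t$ on the span of the words. By \cite[Section 5.3.1]{br}, $\xi$ is separating for $\cl M$ and $\sigma_t = \Ad U_t$. Hence (\ref{eq_cov}) holds, and Theorem \ref{th_iso} gives a perfect strategy.
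\end{proof}

\begin{example}\label{ex_five}
Let $G_1$ be the edgeless quantum graph on $M_2$ with $\rho_1,\rho_2 = (5\pm\sqrt5)/10$, so that $\psi_1(1) = 5$. Let $G_2$ be the edgeless graph on five points. The algebra $\cl O(G_1,G_2)$ is non-zero by \cite[Theorem 4.7]{drvv}, since the two $\delta$-forms have the same $\delta$.

In $\Iso(G_1,G_2)$, each player receives a qubit and returns a number between $1$ and $5$. The numbers must agree if the qubits were in the state
$$\sqrt{\rho_1}\,e_1\otimes e_1+\sqrt{\rho_2}\,e_2\otimes e_2,$$
and must differ if they were in any state orthogonal to it. By Theorem \ref{th_tracial}, this game can be won with certainty. By Proposition \ref{p_obstruction}, it can only be won with type III algebras, while $\Iso(G_2,G_1)$ cannot be won at all. Theorem \ref{th_main} converts $\Iso(G_1,G_2)$ into a classical game that is winnable, but only with type III algebras.
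\end{example}

\subsection{The general case}

To detect all quantum isomorphisms, we weaken (\ref{eq_EF}). Bob will still have to reproduce the action of Alice's operators on the shared vector, but he may use any operators of bounded norm to do so.

\begin{proposition}\label{p_rep}
Let $\cl O$ be a unital $*$-algebra presented by self-adjoint generators $x_1,\dots,x_n$ and finitely many relations of degree at most two. Suppose that the $x_j$ are contractions in every $*$-representation. There is an affine game $\cl G$, algebraic if the relations have algebraic coefficients, such that:
\begin{itemize}
\item[(i)] if $R$ wins $\cl G$, then there is a unital $*$-homomorphism from $\cl O$ into Alice's reduced algebra;
\item[(ii)] if $\cl O$ has a unital $*$-representation on $K\neq 0$, then $\cl G$ is won by a resource of type ${\rm qs}$ on $K\otimes\bar K$.
\end{itemize}
\end{proposition}

\begin{proof}
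Let $I = J = \{0,1,\dots,n,\infty\}$. Define $\cl E$ by the equations
$$T_{0,0} = 1, \qquad \Tr(T) = n+1, \qquad T_{0,j} = T_{j,0}\quad(1\leq j\leq n),$$
together with the relations of $\cl O$, in which $x_j$ is replaced by $T_{0,j}$ and $x_ix_j$ by $T_{i,j}$. Define $\cl F$ by $T_{0,0} = 1$ and $\Tr(T) = 2n^2+1$. Let $\cl Z$ be spanned by the vectors $\zeta_j = e_j\otimes e_0-e_0\otimes e_j$, $1\leq j\leq n$.

(i) We may assume that $R$ is faithful. For a perfect strategy $(E,F)$, set $X_j = E_{0,j}$ and $Y_j = F_{0,j}$. The Schur complements $(E_{i,j}-X_iX_j)_{i,j=1}^n$ and $(F_{i,j}-Y_i^*Y_j)_{i,j=1}^n$ are positive, and
$$\langle C\zeta_j,\zeta_j\rangle = \|X_j\xi-Y_j\xi\|^2+\langle(E_{j,j}-X_j^2)\xi,\xi\rangle+\langle(F_{j,j}-Y_j^*Y_j)\xi,\xi\rangle.$$
The left hand side is zero, so $E_{j,j} = X_j^2$. The first Schur complement thus has zero diagonal, and hence vanishes. Therefore the $X_j$ satisfy the relations of $\cl O$.

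(ii) Regard the $x_j$ as operators on $K$, and fix a unit vector $\eta\in K$. Let $\varrho$ be the density operator proportional to
$$\sum_w(2n)^{-|w|}(w\eta)(w\eta)^*,$$
where $w$ runs over the words in the generators. Then $x_j\varrho x_j\leq 2n\varrho$. By Douglas' factorisation lemma, $x_j\varrho^{1/2} = \varrho^{1/2}y_j$ for some $y_j\in\cl B(K)$ with $\|y_j\|^2\leq 2n$.

Identify $K\otimes\bar K$ with the Hilbert--Schmidt operators, and let $\xi = \varrho^{1/2}$. Let $X_j$ be left multiplication by $x_j$, let $Y_j$ be right multiplication by $y_j$, and set $X_0 = Y_0 = 1$. Then $X_j\xi = Y_j\xi$. By the formula for $\langle C\zeta_j,\zeta_j\rangle$ above,
$$E = (X_iX_j)_{i,j=0}^n\oplus\Big(n-\sum_{j\geq1}X_j^2\Big), \qquad
F = (Y_i^*Y_j)_{i,j=0}^n\oplus\Big(2n^2-\sum_{j\geq1}Y_j^*Y_j\Big)$$
is a perfect strategy.
\end{proof}

\begin{theorem}\label{th_general}
Let $G_1$ and $G_2$ be arbitrary quantum graphs. There is an affine game $\cl G$ for which the following are equivalent:
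\begin{itemize}
\item[(i)] $G_1$ and $G_2$ are algebraically quantum isomorphic;
\item[(ii)] $\cl G$ has a perfect ${\rm qs}$-strategy;
\item[(iii)] $\cl G$ has a perfect ${\rm qc}$-strategy.
\end{itemize}
Moreover, $\cl G$ has a perfect ${\rm q}$-strategy if and only if $\cl O(G_1,G_2)$ has a non-zero finite dimensional $*$-representation. If $G_1$ and $G_2$ have algebraic coefficients, then $\cl G$ can be chosen to be a classical non-local game.
\end{theorem}

\begin{proof}
The algebra $\cl O(G_1,G_2)$ is generated by the real and imaginary parts of the entries of the unitary matrix $P$, which are contractions in every $*$-representation. Its defining relations have degree at most two, and their coefficients are algebraic when those of the graphs are. If it is non-zero, it has a non-zero $*$-representation. Proposition \ref{p_rep} therefore gives an affine game with the stated properties. When the coefficients are algebraic, Theorem \ref{th_main} replaces it by a classical game.
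\end{proof}

\end{document}
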